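\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Arithmetic degrees for triangular maps]
{Arithmetic degrees for triangular maps over function fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine arithmetic degrees for triangular rational maps of any dimension
over a function field of characteristic zero, provided that no step of the map is exceptional.
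The arithmetic degree of a generic orbit is the largest degree of a step
at which the orbit is not constant.
So the Kawaguchi--Silverman equality can fail only through a constant factor.
If the degrees increase and no step is constant, then every Zariski dense orbit is generic
and satisfies the equality.
We show that these orbits satisfy no differential equations besides those coming from constants,
and we use jet differentials to control the degenerate fibers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $f: X \dashrightarrow X$ be a dominant rational self-map of a smooth projective variety
over a number field or a function field, and let $H$ be an ample divisor on $X$.
The complexity of $f$ is measured by the dynamical degree
$$\delta_f=\lim_{n\to\infty}((f^n)^*H\cdot H^{\dim X-1})^{1/n},$$
and that of the orbit of a point $P$ by the arithmetic degree
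$$\alpha_f(P)=\lim_{n\to\infty}\max\{h_H(f^n(P)),1\}^{1/n}.$$
Over number fields, Kawaguchi and Silverman \cite{KS} conjectured that the second limit exists,
and that it equals $\delta_f$ when the orbit is Zariski dense.
Matsuzawa, Sano and Shibata \cite{MSS} took up the question over $\overline{k(t)}$.
They observed that a dense orbit can violate the equality
when some of its coordinates stay in $k$, and they asked when the equality holds.
They also constructed many points satisfying it, from curves in very general position.

It is much harder to treat a given point.
For polarized endomorphisms the answer comes from Northcott-type theorems,
due to Benedetto \cite{Ben} and Baker \cite{Bak} on $\mathbb P^1$, and to
Chatzidakis--Hrushovski \cite{CH} and Gauthier--Vigny \cite{GV} in higher dimension.
See also \cite{SY} for recent work on the degree growth of iterates of curves.
For rational maps, the main tool has been the recursive inequalities of
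Matsuzawa--Wang \cite{MW} and Xie \cite{Xie}.
They show that the arithmetic degree of a generic orbit
is one of the ratios of consecutive dynamical degrees
(see \cite{Mat2} over $\overline{\mathbb Q}$, and also \cite{SXY}).
This gives the equality when $\delta_f$ is the only candidate,
but it does not choose among several candidates.

This article treats triangular maps
$$f(z_1,\ldots,z_d)=(\varphi_1(z_1),\ \varphi_2(z_1,z_2),\ \ldots,\ \varphi_d(z_1,\ldots,z_d)),$$
where $\varphi_i$ is a rational function of degree $e_i$ in $z_i$.
Here $\delta_f=\max e_i$, and every $e_i$ is a candidate.
We assume that no step is exceptional.
This excludes the fiberwise analogues of M\"obius, power, Chebyshev and Latt\`es maps,
and it holds if each $\varphi_i$ has at least five critical values as a function of $z_i$.
We assume nothing about the degenerate fibers or the indeterminacy locus.
For a generic orbit we prove that the arithmetic degree exists and that
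$$\alpha_f(P)=\max\bigl(\{1\}\cup\{e_i \mid \text{the orbit is not constant at the $i$-th step}\}\bigr)$$
(Theorem \ref{thm_main}).
So for these maps the obstruction found in \cite{MSS} is the only one (Corollary \ref{cor_const}).
A condition on the critical points of the $\varphi_i$ rules out this obstruction for all orbits at once.
If in addition $e_1<\cdots<e_d$, then every dense orbit satisfies both the
Kawaguchi--Silverman equality and the dynamical Mordell--Lang conjecture (Corollary \ref{cor_dense}).

The difficulty is that an orbit could lose height at every step
by meeting the indeterminacy locus at many places.
Over number fields, such common divisors are studied through Vojta's conjecture
(cf.~\cite{Sil} and \cite{Mat1}).
Over function fields we can differentiate the orbit,
in the spirit of Buium's work on the Mordell--Lang conjecture \cite{Bui}.
The proof has three parts.
First, each step of the orbit is either constant or differentially transcendental
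over the preceding steps (Theorem \ref{thm_diff}).
This is a non-autonomous relative of theorems of Becker--Bergweiler \cite{BB} and Casale \cite{Cas}.
Second, the jet differentials of Demailly \cite{Dem} therefore do not vanish on the orbit,
and they bound the spherical derivatives of all functions along the fibers (Theorem \ref{thm_vojta}).
The coefficient in this bound is independent of the functions,
so a bound at one time controls all later times.
Third, if the orbit grows too slowly, then these derivatives in turn bound the heights of the
cross-ratios formed by the point and the critical points (Theorem \ref{thm_cross}).
The last two bounds are incompatible with the exponential growth of those heights.

We do not solve the problem of \cite{MSS} in general.
Maps which are not triangular, and triangular maps with exceptional steps, are not covered.
Outside Corollary \ref{cor_dense}, we also assume that the first $d-1$ coordinates of the orbit
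form a generic sequence. The dynamical Mordell--Lang conjecture predicts this for every dense orbit.

\begin{notation}
\begin{itemize}
\item[]
\item We fix an algebraically closed field $k$ of characteristic zero,
a smooth projective curve $B$ over $k$, and $t\in k(B)\setminus k$.
We set $K=k(B)$ and $\partial=d/dt$.
Any map and point over $\overline{k(t)}$ are defined over such a field $K$.
\item Varieties over $K$ are geometrically integral.
\item A property holds for \textit{almost all} $n$ if the integers $n\geq0$
where it fails form a set of density zero.
\item A sequence of points is \textit{generic} if every proper closed subset
contains only finitely many of its terms.
\item The letter $C$ denotes positive constants independent of $n$, which may change from line to line.
\end{itemize}
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Height functions for conic bundles over function fields}\label{sec2}

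This section collects the elementary height estimates that we need.

For a place $v$ of a finite extension $K'$ of $K$, set $|a|_v=\exp(-\ord_v(a)/[K':K])$.
We write
$$h(a_0:\cdots:a_N)=\sum_v\log\max_i|a_i|_v,\qquad h(a)=h(1:a).$$
These sums do not depend on $K'$.
By Gauss's lemma, the height of the coefficient vector of a nonzero polynomial in one variable
is the sum of the heights of its roots.
Consequently, if a rational function $a$ on a variety is algebraic over $K(a_1,\ldots,a_s)$, then
\begin{equation}\label{eq_alg}
h(a(x))\leq C\Bigl(1+\sum_i h(a_i(x))\Bigr)
\end{equation}
for all $x$ in a dense open subset.

A \textit{dynamical system} $(X,f)$ consists of a smooth projective variety over $K$
and a dominant rational self-map.
We denote by $X_f$ the set of points $P\in X(K)$ whose forward orbit avoids the indeterminacy locus.
For such a point we set $x_n=f^n(P)$, and we write $h_X(n)$ for the value at $x_n$
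of an ample height function which is at least $1$.
The upper and lower limits of $h_X(n)^{1/n}$ are denoted by
$\overline\alpha_f(P)$ and $\underline\alpha_f(P)$.

Let $\lambda_p(f)$ be the $p$-th dynamical degree, so that $\delta_f=\lambda_1(f)$.
We say that $f$ has \textit{large topological degree} if
$\lambda_{\dim X}(f)>\lambda_{\dim X-1}(f)$.
If $X$ is a point, we agree that this holds and that $\delta_f=1$.

\begin{defn}\label{def_conic}
A \textit{conic system} is a surjective morphism $\pi:(X,f)\to(Y,g)$ of dynamical systems,
with $\pi\circ f=g\circ\pi$, whose geometric generic fiber is $\mathbb P^1$.
We always write
$$F=K(X),\qquad L=K(Y),\qquad \sigma=f^*:F\to F.$$
Choose $y$ with $F\otimes_L\overline L=\overline L(y)$, and extend $\sigma$ to $\overline L$.
Then $\sigma y=\phi_0(y)$ for some $\phi_0\in\overline L(T)$.
We call $e=\deg\phi_0$ the \textit{degree} of the conic system.
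Let $\phi_j$ be obtained by applying $\sigma^j$ to the coefficients of $\phi_0$, and set
$$\phi^{(n)}=\phi_{n-1}\circ\cdots\circ\phi_0,$$
so that $\sigma^ny=\phi^{(n)}(y)$.
Other choices change the $\phi_j$ only by M\"obius changes of coordinates.
\end{defn}

We use the product formula for dynamical degrees (\cite{DN}, \cite{Dan}).
If a dominant rational map $\pi$ semiconjugates $f$ to $g$, then
$$\lambda_p(f)=\max_j\lambda_j(g)\lambda_{p-j}(f|\pi),$$
where the $\lambda_q(f|\pi)$ are the relative dynamical degrees.
It shows that large topological degree passes from $f$ to $g$.
For a conic system it gives $\delta_f=\max\{\delta_g,e\}$,
and if $e\geq2$ then large topological degree also passes from $g$ to $f$.

\begin{lem}\label{lem_height}
Let $\pi:(X,f)\to(Y,g)$ be a conic system.
Take $P\in X_f$ such that the sequence $\pi(x_n)$ is generic,
and let $h_Y(n)\geq 1$ be an ample height of $\pi(x_n)$.
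\begin{itemize}
\item[(i)] We have $h_Y(n)\leq Ch_X(n)$ and $|h_X(n+1)-eh_X(n)|\leq Ch_Y(n)$.
\item[(ii)] Let $w\in F\setminus L$. For all large $n$, the value $w(x_n)\in\mathbb P^1(K)$ is defined, and
$$h(w(x_n))\leq Ch_X(n),\qquad h_X(n)\leq C(h(w(x_n))+h_Y(n)).$$
\item[(iii)] Assume that $e\geq2$, that $g$ has large topological degree, and that $h_X(n)$ is unbounded.
Then there is $\lambda>1$ such that
$$h_X(n+j)\geq C^{-1}\lambda^jh_X(n)\quad\text{for all } n,j\geq0.$$
\end{itemize}
\end{lem}

\begin{proof}
(i) The first inequality is standard.
Resolve $f$ by a modification of $X$ which is an isomorphism over a dense open subset of $Y$.
For an ample divisor $H$, the divisor $f^*H-eH$ has degree zero on the generic fiber.
So it is linearly equivalent to a divisor $E$ not dominating $Y$.
Take an effective ample divisor $A$ on $Y$ with $-\pi^*A\leq E\leq\pi^*A$.
Since $\pi(x_n)\notin A$ for large $n$, we get $|h_E(x_n)|\leq Ch_Y(n)$.

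(ii) The function $w$ is a morphism to $\mathbb P^1$ over a dense open subset of $Y$.
On the generic fiber, $w^*\mathcal O(1)$ is a positive rational multiple of $H$.
Now argue as in (i).

(iii) Set $l=\dim Y$.
If $l>0$, then $((g^m)^*H_Y)^l>3l\,((g^m)^*H_Y)^{l-1}\cdot H_Y$ on the graph of $g^m$,
for $H_Y$ ample and $m$ large.
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, $(g^m)^*H_Y-3H_Y$ is big.
Hence
$$h_Y(n+m)\geq3h_Y(n)-C.$$
This is trivially true for $l=0$.
By (i), $h_X(n+m)\geq2h_X(n)-ah_Y(n)$ for some $a>0$.
So $u(n)=h_X(n)+ah_Y(n)$ satisfies $u(n+m)\geq2u(n)-C$ and $u(n+1)\leq Cu(n)$.
Since $u$ is unbounded, these inequalities give $u(n)\to\infty$,
and then $u(n+m)\geq\frac32u(n)$ for large $n$.
The assertion follows, since $u$ and $h_X$ are comparable.
\end{proof}

\begin{thm}[{\cite{BGT}}]\label{thm_bgt}
Let $\Phi$ be a continuous self-map of a Noetherian topological space,
$x$ a point, and $Z$ a closed subset.
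Then $\{n\mid\Phi^n(x)\in Z\}$ is the union of finitely many arithmetic progressions
and a set of density zero.
\end{thm}

We apply this to an orbit with its induced topology.
If the orbit is Zariski dense, then so is its part along any infinite arithmetic progression.
So a dense orbit lies in any given dense open subset for almost all $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arithmetic degrees for triangular systems}\label{sec3}

We now state the main results. They are proved in Section \ref{sec7}.

An \textit{orbifold} on $\mathbb P^1$ is a function $\nu:\mathbb P^1\to\{1,2,\ldots,\infty\}$
which equals $1$ outside a finite set.
Its Euler characteristic is $\chi(\nu)=2-\sum_p(1-1/\nu(p))$.
A rational function $\phi$ is a \textit{covering} from $\nu$ to $\nu'$ if
$\nu'(\phi(p))=e_\phi(p)\nu(p)$ for all $p$, where $e_\phi(p)$ is the local degree.
Then $\chi(\nu)=\deg(\phi)\chi(\nu')$.
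We call $\phi$ \textit{Euclidean} if it is a covering between two orbifolds of Euler characteristic zero.

\begin{defn}\label{def_exc}
A conic system is \textit{exceptional} if $\phi^{(n)}$ is Euclidean for every $n\geq1$.
A point of its geometric generic fiber is \textit{precritical}
if it is a critical point of some $\phi^{(n)}$.
\end{defn}

\begin{rem}\label{rem_exc}
(i) M\"obius, power, Chebyshev and Latt\`es maps are Euclidean.
A Euclidean map has at most four critical values.

(ii) If $\psi\circ\phi$ is a covering from $\nu$ to $\nu''$,
then $\phi$ is a covering from $\nu$ to the orbifold $q\mapsto\nu''(\psi(q))/e_\psi(q)$.
So the iterates of a non-exceptional conic system are non-exceptional.
\end{rem}

\begin{defn}\label{def_tri}
A \textit{triangular system} is a tower of conic systems
$$(X,f)=(X_d,f_d)\to(X_{d-1},f_{d-1})\to\cdots\to(X_0,f_0),\qquad X_0=\Spec K.$$
We call $X_i\to X_{i-1}$ the \textit{$i$-th step}, denote its degree by $e_i$, and set $F_i=K(X_i)$.
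Thus $\delta_f=\max_ie_i$.
A Zariski dense orbit $(x_n)$ is \textit{constant at the $i$-th step}
if there is $c\in F_i\setminus F_{i-1}$ such that $c(x_n)\in k$ for almost all $n$.
\end{defn}

\begin{thm}\label{thm_main}
Let $(X,f)$ be a triangular system with no exceptional step.
Take $P\in X_f$ whose orbit is Zariski dense and has generic image in $X_{d-1}$.
Then $\alpha_f(P)$ exists, and
$$\alpha_f(P)=\max\bigl(\{1\}\cup\{e_i\mid\text{the orbit is not constant at the $i$-th step}\}\bigr).$$
\end{thm}

\begin{cor}\label{cor_const}
In Theorem \ref{thm_main}, assume that $\alpha_f(P)<\delta_f$.
Then there are a variety $Z$ over $k$, a dominant rational self-map $g$ of $Z$ with $\delta_g=\delta_f$,
and a dominant rational map $\rho:X\dashrightarrow Z\times_kK$,
such that $\rho\circ f=g\circ\rho$ and $\rho(x_n)\in Z(k)$ for almost all $n$.
\end{cor}

\begin{cor}\label{cor_dense}
Let $(X,f)$ be a triangular system with no exceptional step,
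and let $P\in X_f$ have Zariski dense orbit.
\begin{itemize}
\item[(i)] Assume that every step has four precritical points whose cross-ratio is not in $k$.
Then the orbit is not constant at any step.
\item[(ii)] Assume that the orbit is not constant at any step and that $e_1<\cdots<e_{d-1}$.
Then $\alpha_f(P)=\delta_f$.
If also $e_{d-1}<e_d$, then the orbit is generic.
\end{itemize}
\end{cor}

\begin{ex}\label{ex_main}
Let $f=(\varphi_1,\ldots,\varphi_d)$ on $(\mathbb P^1)^d$, where $\varphi_i\in K(z_1,\ldots,z_i)$.
Assume that each $\varphi_i$, as a function of $z_i$, has at least five critical values
and has four critical points with cross-ratio outside $k$.
Then every generic orbit has arithmetic degree $\delta_f$.
If the degrees $\deg_{z_i}\varphi_i$ are strictly increasing, then every dense orbit is generic.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Differential equations of orbits}\label{sec4}

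In this section we find the differential equations that a dense orbit can satisfy.

Let $\mathcal S$ be the ring of sequences in $K$, two sequences being identified
if they agree for almost all $n$.
The derivation $\partial$ acts on $\mathcal S$ termwise and commutes with the shift.
A Zariski dense orbit $(x_n)$ of $(X,f)$ gives an embedding of $F=K(X)$ in $\mathcal S$,
under which $\sigma$ becomes the shift. We set
$$\mathcal C=\{c\in F\mid\partial c=0\}=\{c\in F\mid c(x_n)\in k\text{ for almost all }n\}.$$
This is a $\sigma$-stable subfield, algebraically closed in $F$.

\begin{defn}\label{def_kol}
A dense orbit is \textit{Kolchin irreducible} if every nonzero element
of the differential subring of $\mathcal S$ generated by $F$ is invertible in $\mathcal S$.
Then $F$ generates a differential subfield $\mathcal F\subset\mathcal S$, which is stable under $\sigma$.
Its differential transcendence degree over $K$ is at most $\trdeg(F/K\mathcal C)$.
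If equality holds, we say that the orbit is \textit{Kolchin dense over its constants}.
Equivalently, elements of $F$ which are algebraically independent over $K\mathcal C$
are differentially independent over $K\mathcal C$.
\end{defn}

\begin{lem}\label{lem_irr}
If $P$ has dense orbit, then the $f^N$-orbit of $f^a(P)$ is Kolchin irreducible
for some $N\geq1$ and $a\geq0$.
\end{lem}

\begin{proof}
The closed sets of the Kolchin topology on $X(K)$ are locally defined by differential polynomials.
This topology is Noetherian by the Ritt--Raudenbush theorem (see \cite{Kol}),
and morphisms are continuous for it.
Choose $a,N$ such that the Kolchin closure of $\{x_{a+Nn}\}_{n\geq0}$ is minimal.
Every infinite subprogression has the same closure.
By Theorem \ref{thm_bgt}, a differential polynomial in elements of $F$
either vanishes at almost all $x_{a+Nn}$, or is nonzero at almost all of them.
\end{proof}

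For the rest of this section, $\pi:(X,f)\to(Y,g)$ is a conic system.
A \textit{cross-ratio function} is a function $\kappa\in\overline L(y)$ of degree one
which takes the values $0,1,\infty$ at precritical points.
Let $\mathcal M$ be the field of elements of $F$
that are algebraic over the field generated over $k$ by all cross-ratio functions.
It does not change when $f$ is replaced by an iterate.

\begin{thm}\label{thm_diff}
Assume that the conic system is not exceptional, and consider a Kolchin irreducible dense orbit.
Let $\mathcal L\subset\mathcal F$ be the differential field generated by $L$.
Then exactly one of the following holds.
\begin{itemize}
\item[(T)] Every element of $F\setminus L$ is differentially transcendental over $\mathcal L$.
\item[(C)] $\mathcal M\subset\mathcal C$.
\end{itemize}
\end{thm}

The proof needs three lemmas.
Write $S(\phi)$ for the Schwarzian derivative.
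A \textit{projective structure} on the conic system is a sequence $q_j\in\Omega(T)$, $j\geq0$,
over an algebraically closed field $\Omega\supset\overline L$,
such that the number of poles of $q_j$ is bounded and
\begin{equation}\label{eq_proj}
q_j=S(\phi_j)+(\phi_j')^2\cdot(q_{j+1}\circ\phi_j).
\end{equation}
The right side of \eqref{eq_proj} is the \textit{pull-back} of $q_{j+1}$ by $\phi_j$.
This operation is compatible with composition, and it makes sense for formal maps.

\begin{lem}\label{lem_proj}
\begin{itemize}
\item[]
\item[(i)] A conic system with a projective structure is exceptional.
\item[(ii)] A conic system without a projective structure has $e\geq2$
and has at least three precritical points.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $p\in\mathbb P^1(\Omega)$, let $\nu_j(p)$ be the integer $N\geq1$ such that the pull-back of $q_j$
by a formal map of degree $N$ centered at $p$ is regular.
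Set $\nu_j(p)=\infty$ if there is none.
The choice of the formal map does not matter, since two of them differ by a change of parameter.
There is at most one such $N$, because the coefficient of $z^{-2}$ in $q_j$,
written in a local coordinate $z$, must be $(1-N^{-2})/2$.

If $\nu_j(p)<\infty$, then
\begin{equation}\label{eq_cover}
\nu_{j+1}(\phi_j(p))=e_{\phi_j}(p)\nu_j(p).
\end{equation}
So the finite sets $\Sigma_j=\{\nu_j=\infty\}$ satisfy $\phi_j^{-1}(\Sigma_{j+1})\subset\Sigma_j$.
Their cardinalities do not increase, hence equality holds for large $j$.
For such $j$, \eqref{eq_cover} holds at all points, and $\chi(\nu_j)=e\chi(\nu_{j+1})$.
We may assume $e\geq2$.
A nonzero Euler characteristic of an orbifold on $\mathbb P^1$ has absolute value at least $1/42$,
so $\chi(\nu_j)=0$ for large $j$.
Thus $\phi_{j+n-1}\circ\cdots\circ\phi_j$ is Euclidean for all $n$.
This map is obtained from $\phi^{(n)}$ by the embedding $\sigma^j:\overline L\to\Omega$
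of algebraically closed fields, so $\phi^{(n)}$ is Euclidean.

(ii) If $e=1$, take $q_j=0$.
Suppose that $e\geq2$ and that there are only two precritical points.
Then each $\phi_j$ has two critical points,
and they form the preimage of the critical set of $\phi_{j+1}$.
In suitable coordinates $\phi_j=a_jT^{\pm e}$, and we can take $q_j=1/(2T^2)$.
\end{proof}

\begin{lem}\label{lem_M}
Assume that there are at least three precritical points. Then $\sigma\mathcal M\subset\mathcal M$.
The cross-ratio functions are algebraic over $\mathcal M$,
and the cross-ratios of four precritical points are algebraic over $\mathcal M\cap L$.
Moreover $\trdeg(\mathcal M/\mathcal M\cap L)=1$.
\end{lem}

\begin{proof}
Let $\kappa$ be a cross-ratio function.
The points where $\sigma\kappa$ takes the values $0,1,\infty$
are mapped by $\phi_0$ to critical points of some $\phi_n\circ\cdots\circ\phi_1$, so they are precritical.
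Hence $\sigma\kappa$ is a product of $e$ cross-ratio functions, and $\sigma\mathcal M\subset\mathcal M$.

Let $k_0\subset\overline L$ be generated over $k$ by the cross-ratios of four precritical points.
Each such cross-ratio is a quotient of two cross-ratio functions.
So the cross-ratio functions generate the field $k_0(\kappa)$.
Both $k_0(\kappa)$ and $k_0$ are stable under $\Gal(\overline L(y)/F)=\Gal(\overline L/L)$.
Thus the minimal polynomials over $F$ of their elements have coefficients in
$\mathcal M$ and in $\mathcal M\cap L$, respectively.
Since $\kappa$ is transcendental over $k_0$, the last assertion follows.
\end{proof}

Let $\Omega\supset\overline L$ be an algebraically closed field to which $\sigma$ is extended.
Give the variable $T_j$ of the field $\Omega(T_0,T_1,\ldots)$ the weight $j$.
The \textit{order} of an element is the largest $j$ such that $T_j$ occurs in it.
Let $\delta$ be the $\Omega$-linear derivation with $\delta T_j=T_{j+1}$.
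Let $\tau$ be the endomorphism which equals $\sigma$ on $\Omega$
and satisfies $\tau T_j=\delta^j(\phi_0(T_0))$.
The next lemma is a form of Lie's classification of geometric structures on the line.

\begin{lem}\label{lem_lie}
If $\tau$ fixes a nonzero homogeneous element of nonzero weight,
then the conic system has a projective structure.
\end{lem}

\begin{proof}
The infinitesimal reparametrizations of jets are the $\Omega$-linear derivations $\Lambda_j$, $j\geq1$, given by
$$\Lambda_jT_i=\frac{i!}{(i-j-1)!}\,T_{i-j}\quad(i>j),\qquad \Lambda_jT_i=0\quad(i\leq j).$$
They are generated by $\Lambda_1,\Lambda_2$ as a Lie algebra.
The derivations $\Lambda_j$ and $\delta$ commute with $\tau$.

Take a fixed element $I$ as in the statement, with the smallest possible order $s\geq1$.
Suppose $s\geq2$.
Regard $I$ as a rational function of $T_s$, and let $b$ be the mean of its distinct finite zeros and poles.
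Since $\tau T_s=\phi_0'(T_0)T_s+(\text{terms of lower order})$, we have $\tau(T_s-b)=\phi_0'(T_0)(T_s-b)$.
So we may replace $I$ by $(T_s-b)/T_1$, which has weight $s-1$.
Then $\Lambda_jI$ is fixed, has order less than $s$, and has weight $s-1-j$.
By minimality $\Lambda_jI=0$ for $1\leq j\leq s-2$, whereas $\Lambda_{s-1}I=s!$.
Since $\Lambda_1$ and $\Lambda_2$ generate, this forces $s\leq3$.

We claim that there is a fixed element of the form
$$J=\frac{T_3}{T_1}-\frac32\Bigl(\frac{T_2}{T_1}\Bigr)^2+q(T_0)T_1^2.$$
If $s=3$, then $I$ has this form, because $\Lambda_1I=0$.
If $s=2$, then $I=T_2/T_1+a(T_0)T_1$, and we take $J=\delta I-I^2/2$.
If $s=1$, then $I=a(T_0)T_1^w$ with $w\neq0$, and $\delta I/(wI)$ has the form of the case $s=2$.
The equation $\tau J=J$ says that the functions $q_j$,
obtained by applying $\sigma^j$ to the coefficients of $q$, satisfy \eqref{eq_proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_diff}]
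By Lemma \ref{lem_proj}, there is no projective structure, $e\geq2$, and Lemma \ref{lem_M} applies.
In particular $\mathcal M\not\subset L$, so (T) and (C) exclude each other.
Assume that (T) fails.
Extend $\partial$ and $\sigma$ to an algebraic closure of $\mathcal F$, where they still commute.
Let $\Omega$ be the algebraic closure of $\mathcal L$ in it.
Then $y$ is differentially algebraic over $\Omega$.
Let $r\geq0$ be the smallest integer such that $\partial^ry$ is algebraic over
$E=\Omega(y,\partial y,\ldots,\partial^{r-1}y)$.

\smallskip
\textit{Step 1: $r\geq1$.}
Let $u_1,\ldots,u_l$ be a transcendence basis of $L/K$.
Let $V_s$ be the $L$-span of the monomials of weight at most $s$ in the elements
$\partial^ju_i$ with $j\geq1$, where $\partial^ju_i$ has weight $j$.
Then $V_s$ has finite dimension and $\partial V_s\subset V_{s+1}$.
It follows that $\sigma V_s\subset V_s$.

Suppose $r=0$, and take $w\in F\setminus L$.
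Then $w$ is a root of a nonzero polynomial with coefficients in some $V_s$,
and hence so is every $\sigma^nw$.
Take a normal projective model of $F(V_s)$ over $L$ which maps to the generic fiber of $\pi$.
The polar divisors of the elements of $V_s$ are bounded by a fixed divisor $\Delta$.
The polar divisor of a root is bounded by $\Delta$ plus the divisor of the leading coefficient,
so its degree is bounded.
But $\sigma^nw$ has degree $e^n\deg w$ on the generic fiber. This is a contradiction.

\smallskip
\textit{Step 2: $\partial y\in\Omega(y)$.}
We have $\sigma E\subset E$ and
$$\sigma(\partial^ry)=\phi_0'(y)\,\partial^ry+\beta,\qquad\beta\in E.$$
So $\partial^ry$ and $\sigma(\partial^ry)$ have the same degree $\mu$ over $E$,
and $\sigma$ carries the minimal polynomial of the first to that of the second.
Let $A\in E$ be the mean of the conjugates of $\partial^ry$ over $E$.
Then $\sigma A=\phi_0'(y)A+\beta$.

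Identify $E$ with $\Omega(T_0,\ldots,T_{r-1})$,
and extend $\sigma$ to $E(T_r)$ by $T_r\mapsto\phi_0'(T_0)T_r+\beta$.
Then $Q=T_r-A$ satisfies $\sigma Q=\phi_0'(T_0)Q$.
Write $Q$ as a quotient of polynomials, and let $Q^{\rm top}$ be the quotient of their parts of highest weight.
The part of highest weight of $\sigma T_j$ is $\tau T_j$, and $\tau$ is injective.
Hence $\tau Q^{\rm top}=\phi_0'(T_0)Q^{\rm top}$.
The weight of $Q^{\rm top}$ is at least $r$, because $T_r$ does not occur in $A$.
If $r\geq2$, then $Q^{\rm top}/T_1$ gives a projective structure by Lemma \ref{lem_lie}.
So $r=1$.

Let $a\in\Omega(y)$ be the norm of $\partial y-A$. Then $\sigma a=\phi_0'(y)^\mu a$.
If $a\neq0$, then Lemma \ref{lem_lie} applies to $T_1^\mu/a(T_0)$.
So $a=0$ and $\partial y=A$.

\smallskip
\textit{Step 3: the cross-ratio functions are constant.}
Now $\partial$ preserves each field $\Omega(\sigma^jy)$.
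For a point $p$ of the corresponding line, with uniformizer $z$, set
$$m_j(p)=\max\{0,-\ord_p(\partial z/z)\}.$$
The local ring $\mathcal O$ at $p$ satisfies $\partial\mathcal O\subset\mathcal O+\mathcal O\,\partial z$.
So we get the same number if $z$ is replaced by any function with a zero at $p$. Therefore
\begin{equation}\label{eq_m}
m_j(p)=e_{\phi_j}(p)\,m_{j+1}(\phi_j(p)).
\end{equation}
The sum of $m_j(p)$ over the points with $m_j(p)\geq2$ is finite.
It is independent of $j$, since $\sigma$ transports the data for $j$ to the data for $j+1$.
By \eqref{eq_m}, the sum for $j$ is at least $e$ times the sum for $j+1$.
So $m_j\leq1$ everywhere, and \eqref{eq_m} shows that $m_0$ vanishes at every precritical point.

Let $\kappa$ be a cross-ratio function.
Since $m_0\leq1$, the function $\partial\kappa$ is a polynomial in $\kappa$.
Since $m_0$ vanishes at $\kappa=\infty$, this polynomial has degree at most one.
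Since $m_0$ vanishes at $\kappa=0$ and $\kappa=1$, it vanishes at $0$ and $1$.
So $\partial\kappa=0$, and (C) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An inequality for spherical derivatives}\label{sec5}

Let $\pi:(X,f)\to(Y,g)$ be a conic system and $(x_n)$ a dense orbit.
Fix a nonzero derivation $D$ of $F$ over $L$.
For a valuation $|\cdot|$ and $\psi\in F$, the \textit{spherical derivative} is
$$\psi^\#=\frac{|D\psi|}{\max\{1,|\psi|\}^2}.$$
For a nonempty finite set $\Psi\subset F\setminus L$ and almost all $n$, we define
$$\ell_\Psi(n)=\sum_v\log\max_{\psi\in\Psi}
\frac{|(D\psi)(x_n)|_v}{\max\{1,|\psi(x_n)|_v\}^2}.$$
By the product formula, multiplying $D$ by a nonzero rational or algebraic function
does not change $\ell_\Psi(n)$ for almost all $n$.
By the chain rule, $D\circ\sigma^j$ is a multiple of $\sigma^j\circ D$. So
\begin{equation}\label{eq_shift}
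\ell_\Psi(n+j)=\ell_{\sigma^j\Psi}(n)\quad\text{for almost all }n.
\end{equation}

\begin{thm}\label{thm_vojta}
Assume that the orbit is Kolchin dense over its constants and that $\mathcal C\subset L$.
Then there is a constant $C_1$ with the following property.
For every $\Psi$ there is a constant $C_\Psi$ such that
$$\ell_\Psi(n)\leq C_1h_X(n)+C_\Psi\quad\text{for almost all }n.$$
\end{thm}

The point is that $C_1$ does not depend on $\Psi$.
We use the bundle $E_{s,m}\Omega_V$ of Green--Griffiths jet differentials on a smooth variety $V$.
In local coordinates, its sections are polynomials of weight $m$
in the first $s$ derivatives of the coordinates along a germ of a curve.

\begin{thm}[{Demailly \cite[\S2]{Dem}}]\label{thm_dem}
Let $V$ be a smooth complex projective variety, and $G$ a $\mathbb Q$-divisor such that $K_V+G$ is big.
Set $\epsilon_s=(1+\frac12+\cdots+\frac1s)/(s\dim V)$.
Then $E_{s,m}\Omega_V\otimes\mathcal O_V(m\epsilon_sG)$ has a nonzero section
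if $s$ is large and $m$ is sufficiently large and divisible.
\end{thm}

By flat base change, the same holds over any field of characteristic zero.

\begin{proof}[Proof of Theorem \ref{thm_vojta}]
Fix a transcendence basis $u_1,\ldots,u_l$ of $L$ over $\mathcal C$, and fix $w\in F\setminus L$.
We may assume $Dw=1$.
Given $\Psi$, take a smooth projective variety $V$ over $\mathcal C$ with function field $F$,
on which all $u_i$ and all $\psi\in\Psi$ are morphisms to $\mathbb P^1$.
It is geometrically connected, because $\mathcal C$ is algebraically closed in $F$.
Spread it out to a smooth projective family $\mathcal V\to Z$
over a $k$-variety with function field $\mathcal C$. We shrink $Z$ whenever necessary.
For almost all $n$, the point $x_n$ defines a morphism $\gamma_n$
from $B$ to a closed fiber of $\mathcal V\to Z$.

For a divisor $A$ on $V$ we have $|\deg\gamma_n^*A|\leq Ch_X(n)$ for almost all $n$.
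So we can choose an ample $\mathbb Q$-divisor $A$ with $\deg\gamma_n^*A\leq h_X(n)$ for almost all $n$.
Theorem \ref{thm_dem}, applied to $G=A-K_V$, gives a nonzero section $Q$ of
$E_{s,m}\Omega_V\otimes\mathcal O_V(m\epsilon_sG)$.

We claim that $\gamma_n^*Q\neq0$ for almost all $n$.
Let $z_1,\ldots,z_q$ be a transcendence basis of $F$ over $K\mathcal C$.
Then $t,z_1,\ldots,z_q$ are coordinates at the generic point of $V$.
There $Q$ is a nonzero polynomial over $F$ in the jet variables $t^{[j]},z_a^{[j]}$ with $1\leq j\leq s$.
By the chain rule, $\gamma_n^*Q$ is obtained by substituting
$$z_a^{[j]}=(\partial^jz_a)\,(t^{[1]})^j+\sum_{1\leq i<j}(\partial^iz_a)\,p_{j,i}(t^{[1]},\ldots,t^{[j]})$$
and evaluating at $x_n$, where the $p_{j,i}$ are universal polynomials.
This substitution is triangular.
By Kolchin density, the elements $\partial^jz_a$ with $j\geq1$ are algebraically independent over $F$.
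So the result is a nonzero polynomial in the $t^{[j]}$ with coefficients in $\mathcal F$.
A nonzero element of $\mathcal F$ is nonzero for almost all $n$, and the claim follows.

The bundle $E_{s,m}\Omega_B$ has a filtration whose quotients are
line bundles $\mathcal O_B(jK_B)$ with $0\leq j\leq m$.
So the claim gives $\deg\gamma_n^*G\geq-C_\Psi$, and
\begin{equation}\label{eq_K}
\deg\gamma_n^*K_V\leq h_X(n)+C_\Psi.
\end{equation}

Set $\omega=du_1\wedge\cdots\wedge du_l\wedge dw$,
and let $\|\omega\|_v$ be its norm in the line bundle $\gamma_n^*K_V$ at $v\in B$.
We have $du_1\wedge\cdots\wedge du_l\wedge d\psi=(D\psi)\omega$.
Since $u_i$ and $\psi$ are morphisms to $\mathbb P^1$, at $x_n$ we get
$$\|\omega\|_v\,|D\psi|_v\leq\max\{1,|\psi|_v\}^2\prod_i\max\{1,|u_i|_v\}^2.$$
Now $\sum_v\log\|\omega\|_v=-\deg\gamma_n^*K_V$. Hence
$$\ell_\Psi(n)\leq\deg\gamma_n^*K_V+2\sum_ih(u_i(x_n)).$$
The $u_i$ do not depend on $\Psi$, so the theorem follows from \eqref{eq_K}.
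\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Heights of cross-ratios}\label{sec6}

We keep the conic system and the dense orbit of Section \ref{sec5},
and prove a bound in the opposite direction. No differential algebra is used here.

\begin{thm}\label{thm_cross}
Assume that there are at least three precritical points and that $F$ is algebraic over $K\mathcal C\mathcal M$.
Then there are constants $C_2,C_3>0$ with the following property.
For every large $m$ there is a finite set $\Psi\subset F\setminus L$ such that
$$h_X(n)\leq C_2\,\ell_\Psi(n)+C_3\,e^{-m}h_X(n+m)+C_3\quad\text{for almost all }n,$$
where $e$ is the degree of the conic system.
\end{thm}

The precritical points are defined only over extensions of $L$ of growing degree,
while $\Psi$ has to lie in $F$. The next two lemmas deal with this.
In them, valuations are multiplicative, trivial on $k$, and of arbitrary rank.

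\begin{lem}\label{lem_tame}
Let $F'/F$ be a finite Galois extension, $O$ a valuation ring of $F'$, and $D$ a $k$-derivation of $F'$.
Let $b\in O\cap F$ be nonzero with $Db=0$.
Call the units of the valuation ring $O[1/b]$ \emph{moderate}.
Assume that every element of $F'^\times$ is the product of an element of $F^\times$ and a moderate element.
Then for every moderate $\xi\in F'$ there is a moderate $a\in F$ with $|Da/a|\geq|D\xi/\xi|$.
\end{lem}

\begin{proof}
Let $I$ be the $O$-module generated by the $Da/a$ with $a\in F$ moderate.
We have to show $D\xi/\xi\in I$.
For $a\in O\cap F$, either $a$ or $1+a$ is a unit, so $Da\in I$.

Let $F_1$ be the inertia field of $O$ in $F'/F$.
The ring $O\cap F_1$ is ind-\'etale over $O\cap F$, so $D(O\cap F_1)\subset I$.
The value groups of $F_1$ and $F$ agree, so $Da/a\in I$ for all moderate $a\in F_1$.

The residue characteristic is zero, so $F'/F_1$ is a totally and tamely ramified Kummer extension
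(see \cite[Chapter 5]{EP}).
It has a basis $\theta_1,\ldots,\theta_p$ whose values represent the distinct cosets of $|F_1^\times|$,
with $\theta_j^p\in F_1$.
By assumption we may take the $\theta_j$ moderate, and then $D\theta_j/\theta_j\in I$.
Every element of $O$ is a sum of terms $a\theta_j\in O$ with $a\in F_1$.
If $a$ is moderate, then $D(a\theta_j)\in I$.
Otherwise $ab^{-N}\in O$ for every $N$. Taking $N$ with $b^N\theta_j\in O$, we get
$$D(a\theta_j)=b^N\theta_j\,D(ab^{-N})+a\theta_j\cdot D\theta_j/\theta_j\in I.$$
Hence $D(O)\subset I$.
Finally, $\xi$ is the product of a unit of $O$, a moderate element of $F$, and some $\theta_j$.
So $D\xi/\xi\in I$.
\end{proof}

For a finite set $S$ in a valued field, write $\diam S=\max_{a,a'\in S}|a-a'|$.

\begin{lem}\label{lem_disc}
Let $L'/L$ be a finite Galois extension such that $F'=F\otimes_LL'$ equals $L'(y)$, and let $D=d/dy$.
Let $R\subset L'$ be a finite set with at least three elements, and set $z_r=1/(y-r)$ for $r\in R$.
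Then there is a finite set $\mathcal B\subset L^\times$ with the following property.
For every $N\geq1$ there is a finite set $\Psi\subset F\setminus L$ such that every valuation of $F'$ satisfies
\begin{equation}\label{eq_disc}
\min_{r_0\in R}\diam\{z_r\mid r\neq r_0\}\leq
\max_{\psi\in\Psi}\psi^\#\cdot\max_{b\in\mathcal B}|b|^{1/N}.
\end{equation}
\end{lem}

\begin{proof}
Choose $\mathcal B$ containing $1$ and closed under inversion, with the following two properties.
The ring $k[\mathcal B]$ contains the coefficients and the inverse of the discriminant
of the minimal polynomial of a generator of $L'/L$.
The elements $r$ and $1/(r-r')$, for $r\neq r'$ in $R$, are integral over $k[\mathcal B]$.

Fix a valuation ring $O$ of $F'$, and take $b\in\mathcal B$ with $|b|$ minimal.
Then $O[1/b]$ contains $k[\mathcal B]$.
So it is unramified over $F$, and Lemma \ref{lem_tame} applies.
The elements of $R$ lie in $O[1/b]$ and have distinct residues there.
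Hence there is $r_0\in R$ such that $\xi=(y-r)/(y-r')$ is moderate for all $r,r'\neq r_0$.
We have $D\xi/\xi=z_r-z_{r'}$.
So there is a moderate $a\in F$ with
$$|Da/a|\geq\diam\{z_r\mid r\neq r_0\}>0.$$
Since $a$ is moderate, the box principle gives integers $p\geq1$ and $q$ such that
$\psi=a^pb^{-q}$ satisfies $|b|\leq|\psi|^N\leq|b|^{-1}$. Then $\psi\notin L$, and
$$\psi^\#=|D\psi/\psi|\cdot\min\{|\psi|,|\psi|^{-1}\}\geq|Da/a|\,|b|^{1/N}.$$
Thus \eqref{eq_disc} holds at $O$ for the set $\{\psi\}$.

For fixed $\psi$, this condition on $O$ is a Boolean combination
of finitely many conditions $c\in O$ with $c\in F'$.
So it is open in the constructible topology on the space of valuation rings of $F'/k$.
That space is compact, hence finitely many $\psi$ suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cross}]
Choose cross-ratio functions $\kappa_1,\ldots,\kappa_s$ such that every element of $F$
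is algebraic over $K\mathcal C(\kappa_1,\ldots,\kappa_s)$.
Choose $i$ such that all the points where they take the values $0,1,\infty$ are critical for $\phi^{(i)}$.
Elements of $\mathcal C$ have height zero at almost all $x_n$. So \eqref{eq_alg} gives
\begin{equation}\label{eq_kappa}
h_X(n)\leq C_0\Bigl(1+\max_ah(\kappa_a(x_n))\Bigr)
\end{equation}
for almost all $n$ and any lift of $x_n$ to a cover on which the $\kappa_a$ are defined.
Fix also $w\in F\setminus L$. None of these choices depends on $m$.

Let $m\geq i$ and $\Phi=\sigma^mw$.
As a function on the geometric generic fiber, $\Phi$ has degree $\Delta\geq e^m$ and factors through $\phi^{(i)}$.
Take distinct $a_1,a_2,a_3\in k$ which are not critical values of $\Phi$,
and set $R=\Phi^{-1}\{a_1,a_2,a_3\}$.
This set is a disjoint union of at least $3e^{m-i}$ unramified fibers of $\phi^{(i)}$.
Choose $L'$ and $y$ as in Lemma \ref{lem_disc} such that $R$ and the critical points of $\phi^{(i)}$
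lie in $L'\subset\mathbb P^1(L')$.
Write $z_p=1/(y-p)$ for all these points $p$.
Take $\mathcal B$ and $\Psi$ from Lemma \ref{lem_disc}, for an integer $N$ to be chosen below.

For almost all $n$, we can lift $x_n$ to a smooth point of a model of $F'$ at which the
finitely many nonzero functions occurring in this proof are regular and nonzero.
We evaluate them there without changing the notation.
Every place $v$ can be composed with a place of $F'$ centered at this point,
so \eqref{eq_disc} holds for the values.
For each $v$, let $r_v\in R$ attain the minimum in \eqref{eq_disc}, and set
$$\rho_v=\diam_v\{z_r\mid r\neq r_v\},\qquad\rho_v^+=\diam_v\{z_r\mid r\in R\}.$$
Then
\begin{equation}\label{eq_rho}
\sum_v\log\rho_v\leq\ell_\Psi(n)+\frac1N\sum_{b\in\mathcal B}h(b).
\end{equation}

\smallskip
\textit{Step 1: the omitted points.} We show
\begin{equation}\label{eq_excess}
\sum_v\log(\rho_v^+/\rho_v)\leq3h(\Phi).
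\end{equation}
Let $T$ be the variable on the fiber, and use the coordinate $z=1/(y-T)$, in which $T=y$ is at infinity.
Let $A_l(z)$ be the monic polynomial with roots $z_r$, $r\in\Phi^{-1}(a_l)$.
The three functions $\Phi(T)-a_l$ are equal to $(\Phi-a_l)A_l(z)$ divided by a common polynomial.
They satisfy a linear relation with coefficients in $k^\times$. Hence
$$\sum_{l=1}^3c_l(\Phi-a_l)A_l(z)=0,\qquad c_l\in k^\times.$$
Take the Gauss norm of the disc of radius $\rho_v$ containing all $z_r$ with $r\neq r_v$.
If $r_v\in\Phi^{-1}(a_l)$, then $A_l$ has norm $\rho_v^{\Delta-1}\rho_v^+$,
and the other two polynomials have norm $\rho_v^\Delta$. So
$$\frac{\rho_v^+}{\rho_v}\leq\frac{\max\{1,|\Phi|_v\}}{|\Phi-a_l|_v}.$$
For each $l$, the logarithm of the right side is nonnegative and its sum over all $v$ is $h(\Phi)$.
This proves \eqref{eq_excess}.

\smallskip
\textit{Step 2: two good fibers.}
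Assign the term $\log(\rho_v^+/\rho_v)$ to the fiber of $\phi^{(i)}$ containing $r_v$.
By \eqref{eq_excess}, there are two distinct fibers $R_1,R_2\subset R$
which together receive at most $2e^{i-m}h(\Phi)$. Set
$$H=\sum_v\log\diam_v\{z_r\mid r\in R_1\cup R_2\}.$$
By \eqref{eq_rho},
\begin{equation}\label{eq_H}
H\leq\ell_\Psi(n)+\frac1N\sum_{b\in\mathcal B}h(b)+2e^{i-m}h(\Phi).
\end{equation}

\smallskip
\textit{Step 3: the critical points.}
The number $H$ is the height of the vector of the differences $z_r-z_{r'}$ with $r,r'\in R_1\cup R_2$.
Let $\zeta$ be an affine function of $z$ taking the values $0$ and $1$ at two points of $R_1\cup R_2$.
In the coordinate $\zeta$, every point of $R_1\cup R_2$ has height at most $H$.
So the monic polynomials $U_1(\zeta),U_2(\zeta)$ with roots $R_1,R_2$ have height at most $e^iH$,
and $U_1'U_2-U_1U_2'$ has height at most $2e^iH$.
The function $U_1/U_2$ is $\phi^{(i)}$ followed by a M\"obius transformation.
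Hence the heights of the critical points of $\phi^{(i)}$, in the coordinate $\zeta$, have sum at most $2e^iH$.
Each $\kappa_a$ has the form
$$\frac{z_c-z_{c''}}{z_c-z_{c'}}=\frac{\zeta_c-\zeta_{c''}}{\zeta_c-\zeta_{c'}}$$
for three distinct critical points $c,c',c''$. So $h(\kappa_a)\leq2e^iH$.

Now \eqref{eq_kappa} gives $h_X(n)\leq C_0(1+2e^iH)$. We insert \eqref{eq_H}.
The set $\mathcal B$ does not depend on $N$,
so for large $N$ its contribution is at most $h_X(n)/2$.
Finally, $h(\Phi)=h(w(x_{n+m}))\leq Ch_X(n+m)$ with $C$ independent of $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Computation of arithmetic degrees}\label{sec7}

We first combine the two inequalities for a single conic system. Its base need not be triangular.

\begin{prop}\label{prop_lower}
Let $\pi:(X,f)\to(Y,g)$ be a conic system of degree $e$ without a projective structure,
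such that $g$ has large topological degree.
Let $P\in X_f$ have a dense orbit which is Kolchin dense over its constants and has generic image in $Y$.
If $\mathcal C\subset L$, then $\underline\alpha_f(P)\geq e$.
\end{prop}

\begin{proof}
We use induction on $\dim X$. By Lemma \ref{lem_proj} (ii), $e\geq2$ and Lemma \ref{lem_M} applies.
Let $F''$ and $L''$ be the algebraic closures in $F$
of $K\mathcal C\mathcal M$ and $K\mathcal C(\mathcal M\cap L)$.
They are stable under $\sigma$, and we have $L''\subset L$, $F''\not\subset L$ and $\trdeg(F''/L'')=1$.
The generic fiber of $\pi$ maps onto the base change to $L$ of the curve with function field $F''/L''$.
So that curve has genus zero.
Choosing models, we get a conic system $(X'',f'')\to(Y'',g'')$ which is a factor of the given one.
The finite map between the generic fibers commutes with the dynamics, so the new system also has degree $e$.

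Suppose $F''\neq F$. Then $\dim X''<\dim X$, and we check the hypotheses for $X''$.
A projective structure for $X''$ would pull back to one for $X$.
The map $g''$ has large topological degree, being a factor of $g$.
The map $X\dashrightarrow X''$ is a morphism over a dense open subset of $Y$.
So it sends a tail of $(x_n)$ to a dense orbit with generic image in $Y''$.
This orbit has the same field $\mathcal C\subset L''$, and it is Kolchin dense over its constants.
By Lemma \ref{lem_height} (ii), $h_{X''}(n)\leq Ch_X(n)$ for large $n$.
So the assertion follows by induction.

We may therefore assume $F''=F$, so that Theorems \ref{thm_vojta} and \ref{thm_cross} both apply.
The heights $h_X(n)$ are unbounded.
Otherwise, take $w\in F\setminus L$.
For some $N$ and almost all $n$, the functions $t^aw(x_n)^b$ with $0\leq a,b\leq N$
would be linearly dependent over $k$.
Their Wronskian would give a differential equation for $w$, contrary to Kolchin density.

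By Lemma \ref{lem_height} (iii), $h_X(n)\to\infty$, and we can fix $j$ such that
$$h_X(n+j)\geq(C_1C_2+2)h_X(n)\quad\text{for all }n.$$
Let $1<\beta<e$. Choose a large $m$ with $C_3e^{-m}\beta^{j+m}\leq1$,
and take $\Psi$ from Theorem \ref{thm_cross}.
We apply that theorem at time $n+j$, and then use \eqref{eq_shift} and Theorem \ref{thm_vojta} for $\sigma^j\Psi$.
For almost all $n$ we obtain
\begin{align*}
(C_1C_2+2)h_X(n)&\leq h_X(n+j)\\
&\leq C_2\,\ell_{\sigma^j\Psi}(n)+C_3e^{-m}h_X(n+j+m)+C_3\\
&\leq C_1C_2h_X(n)+\beta^{-j-m}h_X(n+j+m)+C.
\end{align*}
Set $J=j+m$. Since $h_X(n)\to\infty$, it follows that
$$\log h_X(n+J)-\log h_X(n)\geq J\log\beta\quad\text{for almost all }n.$$
For the remaining $n$, the left side is bounded below, by Lemma \ref{lem_height} (iii).
We sum over $n<N$ and use $h_X(n+1)\leq Ch_X(n)$.
This gives $\log h_X(N)\geq N\log\beta-o(N)$.
As $\beta<e$ was arbitrary, $\underline\alpha_f(P)\geq e$.
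\end{proof}

Let $(X,f)$ be a triangular system with no exceptional step, and let $P\in X_f$ have dense orbit.
By Lemma \ref{lem_irr}, choose $a,N$ such that the $f^N$-orbit $(x_{a+Nn})$ is Kolchin irreducible.
By Remark \ref{rem_exc} (ii), Theorem \ref{thm_diff} applies to each step of this orbit.
So each step has type (T) or type (C).
Let $\mathcal C_i\subset F_i$ be the field of constants of the orbit $(x_{a+Nn})$,
and let $\mathcal M_i$ be the field $\mathcal M$ of the $i$-th step.

\begin{lem}\label{lem_tower}
\begin{itemize}
\item[]
\item[(i)] The image of $(x_{a+Nn})$ in each $X_i$ is Kolchin dense over its constants.
\item[(ii)] The $i$-th step has type {\rm(C)} if and only if the orbit of $P$ is constant at the $i$-th step.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use induction on $i$.
At a step of type (T), we have $\mathcal C_i=\mathcal C_{i-1}$.
So both the differential transcendence degree and $\trdeg(F_i/K\mathcal C_i)$ increase by one.
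At a step of type (C), $F_i$ is algebraic over $F_{i-1}\mathcal C_i$.
So the second number does not increase, while the first does not decrease.
The first is always at most the second, so they remain equal.

(ii) If the orbit of $P$ is constant at the $i$-th step, then $\mathcal C_i\not\subset F_{i-1}$, which excludes (T).
Conversely, assume (C), and take $c\in\mathcal M_i\setminus F_{i-1}$.
By Lemma \ref{lem_M}, $(f^j)^*c\in\mathcal M_i\subset\mathcal C_i$ for $0\leq j<N$.
So $c(x_{a+Nn+j})\in k$ for these $j$ and almost all $n$.
Hence $c(x_n)\in k$ for almost all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $h_i(n)\geq1$ be an ample height of the image of $x_n$ in $X_i$.
The image of the orbit in $X_{i-1}$ is generic for every $i\leq d$.
We prove by induction that $\alpha_i=\lim h_i(n)^{1/n}$ exists and is given by the stated formula
for the first $i$ steps. We have $\alpha_0=1$.

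Suppose that the orbit is constant at the $i$-th step, and take $c$ as in Definition \ref{def_tri}.
It is a morphism to $\mathbb P^1$ along a tail of the orbit,
and the condition $c(x)\in\mathbb P^1(k)$ is Kolchin closed.
By Theorem \ref{thm_bgt}, the condition holds on a finite union of arithmetic progressions of total density one.
So it holds for all large $n$.
By Lemma \ref{lem_height}, $h_i(n)$ and $h_{i-1}(n)$ are then comparable, and $\alpha_i=\alpha_{i-1}$.

Suppose that the orbit is not constant at the $i$-th step.
Then the step has type (T), so $\mathcal C_i\subset F_{i-1}$.
All the degrees are at least $2$, so $f_{i-1}$ has large topological degree.
By Lemma \ref{lem_proj} (i) and Lemma \ref{lem_tower} (i),
Proposition \ref{prop_lower} applies to $f_i^N$. It gives
$$\liminf_{n\to\infty}h_i(a+Nn)^{1/n}\geq e_i^N.$$
Since $h_i(n+1)\leq Ch_i(n)$, we get $\liminf h_i(n)^{1/n}\geq e_i$.
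On the other hand, Lemma \ref{lem_height} (i) gives
$$\alpha_{i-1}\leq\liminf_{n\to\infty}h_i(n)^{1/n}
\leq\limsup_{n\to\infty}h_i(n)^{1/n}\leq\max\{\alpha_{i-1},e_i\}.$$
So $\alpha_i$ exists and equals $\max\{\alpha_{i-1},e_i\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_const}]
Take $i$ with $e_i=\delta_f$. By Theorem \ref{thm_main}, the orbit is constant at the $i$-th step.
Consider the field of functions in $F_i$ whose values at almost all $x_n$ lie in $k$.
It is finitely generated over $k$ and stable under $f^*$.
Evaluating a linear relation at the points $x_n$ shows that it is linearly disjoint from $K$ over $k$.
So it defines $Z$, $g$ and $\rho$, and $\delta_g\leq\delta_f$.
It contains some $c\notin F_{i-1}$.
For every $\epsilon>0$, the polar divisor of $(g^n)^*c$ has degree $O((\delta_g+\epsilon)^n)$
on a projective model of $Z$, and hence on $X_i$.
This function has degree at least $e_i^n$ on the generic fiber of $X_i\to X_{i-1}$.
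So $\delta_g\geq e_i=\delta_f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dense}]
(i) Suppose that the orbit is constant at some step, and let the $i$-th be the first such step.
By Lemma \ref{lem_tower} (ii), it has type (C) and the earlier steps have type (T).
So $\mathcal M_i\cap F_{i-1}\subset\mathcal C_{i-1}=k$.
By Lemma \ref{lem_M}, all cross-ratios of precritical points of the $i$-th step lie in $k$.
This contradicts the assumption.

(ii) We compare growth rates of heights, as in the height arguments of Xie and Yang \cite{XY}.
Assume that the image of the orbit in $X_{i-1}$ is generic, which is true for $i=1$.
By Theorem \ref{thm_main} for $X_i$, the limit of $h_i(n)^{1/n}$ is $\max\{e_1,\ldots,e_i\}$.
If $e_i$ exceeds all the earlier degrees, then $h_i(n)/h_{i-1}(n)\to\infty$.
Let $V\subset X_i$ be a proper irreducible closed subset.
If $V$ does not dominate $X_{i-1}$, it contains only finitely many terms of the orbit.
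If it does, it is generically finite over $X_{i-1}$.
Then $h_i(n)\leq Ch_{i-1}(n)$ whenever the $n$-th term lies in $V$, so again there are finitely many such $n$.
Thus the image of the orbit in $X_i$ is generic.
By induction, the image in $X_{d-1}$ is generic, and Theorem \ref{thm_main} gives $\alpha_f(P)=\delta_f$.
If $e_{d-1}<e_d$, the induction continues to $i=d$.
\end{proof}

\end{document}
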